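# Short Proofs for Rectangular Duals on the Cylinder and the Torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rectangular dual represents a graph by the contacts in a tiling with axis-parallel rectangles. Biedl, Kindermann, and Klawitter showed how to decide whether a regular edge labeling of a toroidal triangulation comes from such a tiling, and whether the torus can be chosen rectangular. We reprove these results by gluing rectangles whose contact lengths form two circulations. They also stated a characterization of the cylindrical graphs that have a rectangular dual. A graph with six vertices shows that this statement fails in the presence of loops. We prove a corrected characterization, identical to theirs for loopless graphs, by a short induction on minimal separators. All tests and constructions take linear time.

## 1 Introduction

A *contact representation* draws the vertices of a graph as shapes with disjoint interiors, and the edges as the places where two shapes touch. If the shapes are axis-parallel rectangles that tile a rectangle, with at most three at any point, it is called a *rectangular dual*. The plane graphs that have one are well understood [12, 18]. The linear-time construction of Kant and He [10, 11] first finds a *regular edge labeling* (REL), which records the direction of every contact, and then computes coordinates.

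Biedl, Kindermann, and Klawitter [3] carried these notions over to the cylinder and the torus. On the torus, they combine directed cycles into feedback walks, cut along these walks, draw the resulting patches, and reassemble them in the universal cover. On the cylinder, they extend the $(3,1)$-canonical order of Biedl and Derka [2] by a case analysis. We know of no other proofs of their results.

**Contribution.** We give proofs that need none of these constructions.

- A toroidal REL comes from a rectangular dual exactly if every edge lies on a directed cycle of its own color. The torus can be chosen rectangular exactly if these cycles can be chosen parallel to the prescribed axes (Theorem 3). Both follow from one gluing lemma.
- Both conditions can be tested, and the dual computed, in linear time (Theorem 5). The dual is returned as a periodic tiling. Clipping it to a fundamental parallelogram stays within the bounds of [3]: linear time if the torus is rectangular, and quadratic time otherwise.
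- We characterize the cylindrical graphs with a rectangular dual (Theorem 11), again with linear-time algorithms (Theorem 12). The existence proof splits the graph along a chordless cycle and stacks the two drawings. It uses no earlier result on rectangular duals. The planar algorithm of Kant and He is needed only for the running time.

The cylinder theorem cannot be proved exactly as printed in [3], because its condition on loops is too weak (Proposition 7). We replace that condition by the right one.

**Related Results.** Reading the lengths in a rectangle tiling as a flow goes back to Brooks, Smith, Stone, and Tutte [5], and is standard in orthogonal compaction [7]. Mohar and Rosenstiehl used flows for drawings on the torus and studied a different kind of toroidal rectangle tiling [13, 14]. On the cylinder, closely related problems in the dual setting are rectangular-radial drawings of cubic graphs [9] and ortho-radial representations [1].

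Several other ingredients are also borrowed. The angle count in Lemma 1 underlies the 4-orientations of Bonichon and Lévêque [4]. Left-first and right-first cycles come from [3], as does the idea of closing a cylinder into a torus with a ring. Splitting a graph and merging the duals of its parts is familiar from the plane [12]. Lemma 8 is well known for simple triangulations (see [8]), and we include a proof that allows loops and parallel edges.

## 2 Preliminaries

### 2.1 Curves and Circulations on the Flat Torus

Let $\mathbb T=\mathbb R^2/\mathbb Z^2$, with the *horizon* $H$ directed to the right and the *meridian* $M$ directed upward. A closed curve $C$ has a *class* $[C]=(m(C),h(C))\in\mathbb Z^2$, which counts its signed crossings with $M$ and with $H$. Thus $[H]=(1,0)$ and $[M]=(0,1)$. The net number of times that $C$ crosses a closed curve $C'$ from left to right is [15]

$$\hat\imath(C,C')=m(C)\,h(C')-h(C)\,m(C'). \tag{1}$$

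A *circulation* on a directed graph is a non-negative edge weighting with equal inflow and outflow at every vertex. It is *positive* if no weight is zero. We identify a directed cycle with its 0/1 circulation. Every circulation $z$ is a non-negative combination of directed cycles. So for a graph on $\mathbb T$, the class $[z]=(m(z),h(z))$ and formula (1) extend linearly, and $\hat\imath(z,C')$ is the net flow across $C'$ from left to right.

### 2.2 Graphs, Duals, and Labelings

Graphs are connected, come with an embedding, and may have loops and parallel edges. A cycle repeats no vertex and may have length 1 or 2. A *chord* of a cycle is any further edge, possibly a loop, with both ends on the cycle. The *cover graph* $\tilde G$ is the lift of $G$ to the universal cover. A cylindrical graph has two *outer* faces, the bottom one and the top one.

Let $n$ be the number of vertices. As in [3], a graph on $\mathbb T$ is given together with the crossings of its edges with $H$ and $M$, and these count toward the input size $N$. Arithmetic on $O(\log N)$-bit integers takes constant time.

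**Rectangular duals.** Consider a tiling of a flat torus $\mathbb R^2/\Lambda$, or of a flat cylinder $(\mathbb R/W\mathbb Z)\times[0,K]$, by axis-parallel rectangles. A rectangle may touch itself, but in the universal cover no four rectangles may share a point. Two rectangles that meet there then share a segment, called a *contact*. Placing a vertex in every rectangle and an edge across every contact gives an embedded graph. The tiling is a *rectangular dual* of $G$ if an orientation-preserving homeomorphism takes $G$ to this graph. We write $R(v)$ for the rectangle of $v$.

On the torus, the images of $H$ and $M$ have displacement vectors $p_H$ and $p_M$. These *periods* generate $\Lambda$ and span the fundamental parallelogram $Q$, whose sides are therefore homotopic to $H$ and $M$. The torus is *rectangular* if $p_H=(a,0)$ and $p_M=(0,b)$ with $a,b>0$.

**Regular edge labelings.** Color an edge blue and direct it upward if its contact is horizontal. Color it red and direct it to the right if its contact is vertical. On the torus, each vertex then has four non-empty groups of edges, in clockwise order: incoming blue, incoming red, outgoing blue, outgoing red. Any coloring and orientation with this property is a *REL* $\mathcal L=(L_1,L_2)$, where $L_1$ is the blue graph and $L_2$ is the red graph. A dual *realizes* the labeling that it induces.

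## 3 Rectangular Duals on the Torus

Throughout this section, $G$ is a triangulation of $\mathbb T$ with a REL $\mathcal L$. Following [3], we call $\mathcal L$

- *realizable* if every edge lies on a directed cycle of its own color;
- *orbital* if these cycles can be chosen of class $(0,1)$ for blue edges and of class $(1,0)$ for red edges;
- *slanted* if it is realizable but not orbital.

### 3.1 From Circulations to Toroidal Rectangular Duals

**Lemma 1.** *Edge weights $w_1$ on $L_1$ and $w_2$ on $L_2$ are the contact lengths of a rectangular dual realizing $\mathcal L$ if and only if both are positive circulations. In that case*

$$p_H=\big(h(w_1),\,-h(w_2)\big),\qquad p_M=\big({-m(w_1)},\,m(w_2)\big), \tag{2}$$

*and*

$$h(w_1)\,m(w_2)-h(w_2)\,m(w_1)>0. \tag{3}$$

*Proof.* Contact lengths are circulations because opposite sides of a rectangle are equally long.

Conversely, give each vertex $v$ a rectangle whose width is the blue flow through $v$ and whose height is the red flow through $v$. Divide its bottom, left, top, and right sides among the four groups of edges at $v$, in their clockwise order and according to their weights. For each edge, glue its two segments by a translation. The resulting cell complex is the dual map of $G$, so it is a torus.

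This torus is flat except possibly at the points that correspond to faces of $G$. A corner of a face contributes the angle $\pi/2$ if its two edges differ in color, and $\pi$ otherwise. Each vertex has four corners of the first kind, so there are $4n$ in total. Each triangle has at most two, and by Euler's formula there are $2n$ triangles. Hence every triangle has exactly two, and its total angle is $\pi/2+\pi/2+\pi=2\pi$.

The torus is therefore flat everywhere. Its universal cover is complete, flat, and simply connected, so it is the Euclidean plane (the Killing–Hopf theorem [16]). The deck transformations preserve the directions "up" and "right", so they are translations. We have thus tiled some $\mathbb R^2/\Lambda$. Exactly three rectangles meet at each vertex of the tiling, and the contacts are the glued segments.

A closed curve $\gamma$ can be deformed to run along the contacts of the edges that it crosses. It moves right by $w_1(e)$ when a blue edge $e$ crosses it from right to left. It moves up by $w_2(e)$ when a red edge $e$ crosses it from left to right. Its displacement is thus $(-\hat\imath(w_1,\gamma),\,\hat\imath(w_2,\gamma))$, which gives (2). The left side of (3) is $\det(p_H,p_M)$, the area of the torus. ∎

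**Lemma 2.** *A directed graph has a positive circulation if and only if every edge lies on a directed cycle. In time linear in the size of the graph, we can test this and find such a circulation with integer values at most $2|E|+1$.*

*Proof.* Necessity follows by decomposing the circulation into cycles. The condition says that each edge lies within a strong component, which can be tested in linear time [17].

If it holds, choose a root, a spanning out-tree, and a spanning in-tree in every strong component. For each edge $uv$, take the closed walk that goes from the root to $u$ in the out-tree, along $uv$, and back to the root in the in-tree. The sum of these walks is the required circulation. An out-tree [in-tree] edge is used once for each edge whose tail [head] lies in the subtree below it, so two subtree summations compute all values. ∎

**Theorem 3.** *The REL $\mathcal L$ is realized by a rectangular dual on some flat torus if and only if it is realizable. It is realized on a rectangular flat torus if and only if it is orbital.*

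*Proof.* The first claim is Lemmas 1 and 2.

If $\mathcal L$ is orbital, add up one cycle of the prescribed class through each edge. This gives positive circulations with $[w_1]=(0,a)$ and $[w_2]=(b,0)$, where $a,b>0$. By (2), the torus is rectangular.

Conversely, take a dual on a rectangular torus and a blue edge $e$. Choose a vertical circle that crosses the contact of $e$ and avoids all vertical sides. No rectangle is wider or taller than the torus, so the circle passes through each rectangle at most once. It therefore traces a directed blue cycle of class $(0,1)$ through $e$. Horizontal circles do the same for red edges. ∎

### 3.2 Recognition and Construction

To make the torus rectangular, we need $m(w_1)=0$ and $h(w_2)=0$. Put $\mu_1=m$ and $\mu_2=h$.

A cycle in $L_i$ is *left-first* [*right-first*] if it leaves each of its vertices by the leftmost [rightmost] outgoing edge of $L_i$. We find one by following such edges until a vertex repeats.

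**Lemma 4.** *Let $\mathcal L$ be orbital, and let $z$ be a positive circulation on $L_i$ with $\mu_i(z)\ne0$. Then any left-first cycle $C_\ell$ and any right-first cycle $C_r$ of $L_i$ satisfy $\mu_i(C_\ell)\,\mu_i(C_r)<0$.*

*Proof.* As in Theorem 3, $L_i$ has a positive circulation $w$ with $[w]\neq0$ and $\mu_i(w)=0$. Push $C_\ell$ slightly to its left. The edges of the other color cross this curve at least once and always in the same direction. They carry a positive circulation, so $[C_\ell]\ne0$ by (1).

No edge of $L_i$ leaves $C_\ell$ to the left. Hence, for every circulation $x$ on $L_i$, the value $\hat\imath(x,C_\ell)$ is the total flow on the edges of $L_i$ that enter $C_\ell$ from the left. If there were no such edges, then $[z]$ and $[w]$ would both be multiples of $[C_\ell]$, which would force $\mu_i(z)=0$. So $\hat\imath(w,C_\ell)>0$, and symmetrically $\hat\imath(w,C_r)<0$.

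Finally, $\hat\imath(w,\cdot)$ and $\mu_i$ are non-zero linear forms on $\mathbb R^2$ that vanish at $[w]$, so they are proportional. ∎

**Theorem 5.** *In linear time we can decide whether $\mathcal L$ is unrealizable, orbital, or slanted. In the last two cases we can compute, in linear time, the periods and rectangles of a dual that realizes $\mathcal L$. Its torus is rectangular if $\mathcal L$ is orbital. Clipping the dual to $Q$ takes $O(N)$ time in the orbital case and $O(nN)$ time in the slanted case.*

*Proof.* Lemma 2 either shows that $\mathcal L$ is unrealizable or gives positive circulations $z_1,z_2$. For each $i$, find a left-first and a right-first cycle of $L_i$. If one of them, $C$, has $\mu_i(C)\,\mu_i(z_i)<0$, set

$$w_i=|\mu_i(C)|\,z_i+|\mu_i(z_i)|\,C .$$

This is a positive circulation with $\mu_i(w_i)=0$. Otherwise set $w_i=z_i$. Report "orbital" if the periods (2) are those of a rectangular torus, and "slanted" if not.

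The answer "orbital" is correct by Theorem 3. Conversely, let $\mathcal L$ be orbital. Lemma 4 gives $m(w_1)=h(w_2)=0$. Applying (3) to $w_1$ and a positive red circulation of class $(b,0)$ with $b>0$ gives $h(w_1)>0$. In the same way $m(w_2)>0$, so the answer is "orbital".

As contact lengths, use $(w_1,w_2)$ in the orbital case and $(z_1,z_2)$ in the slanted case. Prefix sums locate the contacts on the sides of each rectangle. Then traverse a spanning tree of $G$ and place one copy of each rectangle against its parent. All numbers are integers bounded by a polynomial in $N$.

To clip, cut each rectangle along the translates of $Q$ that it meets, in constant time per piece. On a rectangular torus, each rectangle has at most four pieces. In the slanted case the weights are $O(n)$, so the periods have length $O(nN)$. All contacts lie on the integer grid. If we put a corner of $Q$ at $(\frac12,\frac12)$, its sides cross $O(nN)$ grid lines, and there are $O(nN)$ pieces in total. ∎

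**Example.** Take one vertex with blue loops of classes $(0,1)$ and $(1,1)$ and a red loop of class $(1,0)$. Give them weights $\alpha,\beta,\gamma>0$. Then $p_H=(\alpha+\beta,0)$ and $p_M=(-\beta,\gamma)$. The dual is a brick wall, and it is slanted for every choice of weights.

## 4 Rectangular Duals on the Cylinder

We call a cylindrical graph $G$ *proper* if the following hold.

- **(C1)** The bottom and top faces are bounded by chordless cycles $A$ and $B$, and all inner faces are triangles. The two cycles may overlap.
- **(C2)** The cover graph $\tilde G$ is simple, and none of its triangles encloses a vertex.
- **(C3)** No 4-cycle of $\tilde G$ that uses a copy of a loop encloses a vertex.

Given (C1) and (C2), every triangle of $\tilde G$ bounds a face, and a 4-cycle of $\tilde G$ encloses no vertex exactly if it has a chord.

### 4.1 Necessary Conditions

**Lemma 6.** *A cylindrical graph with a rectangular dual is proper.*

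*Proof.* We work in the universal cover. The inner faces are the points where three rectangles meet. The rectangles on the bottom line have interior-disjoint $x$-ranges, so two of them touch only if they are consecutive. The same holds at the top. This gives (C1).

Two rectangles have at most one contact, so $\tilde G$ is simple. Pairwise intersecting axis-parallel rectangles have a common point, as one sees by projecting to the axes. So every triangle bounds a face, which gives (C2).

A vertex with a loop has a rectangle of width $W$. Hence, if $v_0v_1$ is a copy of a loop, then $R(v_0)\cup R(v_1)$ is a rectangle. For a 4-cycle $v_0v_1ab$, this rectangle has a point in common with $R(a)$ and $R(b)$. So $v_0a$ or $v_1b$ is a chord, which gives (C3). ∎

The *PTC graphs* of [3] are defined by (C1), (C2), and a degree condition in place of (C3). That condition concerns each vertex that is joined by parallel edges to a vertex with a loop. Its degree must be at least 4 if it is on an outer face, at least 6 if it has two such neighbors, and at least 5 otherwise. For loopless graphs, "PTC" and "proper" therefore mean the same. In general they do not.

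**Proposition 7.** *Some PTC graph has no cylindrical rectangular dual.*

*Proof.* Triangulate a quadrilateral $p_0p_1q_1q_0$ with four inner vertices whose neighbors, in counterclockwise order, are

$$u:\ p_0,p_1,y,z,x;\qquad z:\ q_1,q_0,x,u,y;\qquad x:\ p_0,u,z,q_0;\qquad y:\ p_1,q_1,z,u .$$

Each of these four neighborhoods is a chordless cycle, so there is no separating triangle. Identify the edge $p_0q_0$ with $p_1q_1$. We get a cylindrical graph whose bottom cycle is a loop at $p$ and whose top cycle is a loop at $q$.

Its cover graph is a chain of copies of the quadrilateral, so (C1) and (C2) hold. The degree condition concerns only $u$ and $z$. Each has degree 5 and has parallel edges to just one vertex with a loop. So the graph is PTC.

In a dual, $R(p)$ would be a full ring at the bottom and $R(q)$ a full ring at the top. Since $p$ and $q$ are adjacent, the two rings would fill the cylinder and leave no room for the other vertices. ∎

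The argument in [3, Section 4.1] fails in its "loop neighborhood" case. It asserts that deleting $q$ leaves only $p$ on the top face, whereas $x$, $y$, and $z$ appear there too.

### 4.2 Construction via Minimal Separators

Let $G$ be proper. Put a vertex $s$ in the bottom face and join it to all of $A$. Put a vertex $t$ in the top face and join it to all of $B$. This gives a triangulation $G^+$ of the sphere.

A *separator* is a subset of $V(G)$ that meets every $s$–$t$ path of $G^+$. A cycle of $G$ is non-contractible exactly if it separates $s$ from $t$ on the sphere, and then its vertex set is a separator.

**Lemma 8.** *Every inclusion-minimal separator $X$ is the vertex set of a chordless non-contractible cycle.*

*Proof.* Let $U$ be the component of $s$ in $G^+-X$, and let $F$ be the set of faces incident to a vertex of $U$. Consider an edge with a face of $F$ on exactly one side. It has no end in $U$. Since that face is a triangle, both ends have a neighbor in $U$, so both lie in $X$.

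These edges form an even subgraph, and a curve from $s$ to $t$ crosses it an odd number of times. So it contains a non-contractible cycle $C$. By minimality, $V(C)=X$.

Suppose that $C$ has a chord $e$. If $e$ is not a loop, then $C+e$ contains two further cycles, exactly one of which is contractible. That one has length at least 3 by (C2). So the other one misses a vertex of $C$, contradicting minimality. If $e$ is a loop, it is non-contractible by (C2), so $X$ is a single vertex with two loops. Their copies are parallel edges of $\tilde G$, contradicting (C2). ∎

A chordless non-contractible cycle $C$ *splits* $G$ into a lower part, with outer cycles $A$ and $C$, and an upper part, with outer cycles $C$ and $B$. Both parts inherit (C1)–(C3).

**Lemma 9.** *If both parts have rectangular duals, then so does $G$, with the same edge colors and directions.*

*Proof.* The rectangles of $V(C)$ divide the top circle of the lower dual and the bottom circle of the upper dual into arcs, in the same cyclic order. Choose a homeomorphism between the two circles that matches corresponding arcs, and apply it to the $x$-coordinates of the upper dual. This maps rectangles to rectangles. Now stack the two duals and merge the two rectangles of each vertex of $C$. ∎

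**Lemma 10.** *If every vertex of $V(A)\setminus V(B)$ is adjacent to every vertex of $V(B)\setminus V(A)$, then $G$ has a rectangular dual, and it can be found in linear time.*

*Proof.* If one of the two sets is empty, then $A=B$ because the cycles are chordless, so both sets are empty. Call each edge between the two sets, and each common vertex of $A$ and $B$, a *rung*. The subgraph $G_0$ induced by $V(A)\cup V(B)$ consists of $A$, $B$, and the rungs. Each of its vertices lies on a rung.

The rungs are cyclically ordered around the cylinder, and between consecutive rungs each of $A$ and $B$ advances by at most one edge. So an inner face of $G_0$ either has at most three sides or is a quadrilateral $aa'b'b$. In the latter case, $ab$ and $a'b'$ are rungs, $aa'$ is an edge of $A$, and $bb'$ is an edge of $B$.

Such a quadrilateral would enclose a vertex, because $G_0$ is induced and $G$ is internally triangulated. By (C3), neither $aa'$ nor $bb'$ is a loop. So $a,a',b,b'$ are distinct and pairwise adjacent. Joining them to a point inside the face would embed $K_5$ in the sphere. Hence there is no quadrilateral, and (C2) gives $G=G_0$.

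Give each rung a column, in cyclic order. A common vertex receives its whole column. For an edge $ab$ with $a$ on $A$, the lower half of the column goes to $a$ and the upper half to $b$. If two consecutive rungs are edges, they bound a triangle, so only one of $A$ and $B$ advances between them. Merge their two half-columns on the side that does not advance. Each vertex now owns one rectangle, and the remaining borders between columns are the contacts of the edges of $A$ and $B$. ∎

**Theorem 11.** *A cylindrical graph has a rectangular dual if and only if it is proper.*

*Proof.* Necessity is Lemma 6. For sufficiency we use induction on the number of inner faces. By Lemma 10, we may assume that some $a\in V(A)\setminus V(B)$ and $b\in V(B)\setminus V(A)$ are not adjacent. Then $V(G)\setminus\{a,b\}$ is a separator. By Lemma 8, it contains a chordless non-contractible cycle, which is neither $A$ nor $B$. Splitting along this cycle gives two proper graphs with fewer inner faces. Stack their duals by Lemma 9. ∎

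### 4.3 Linear Time

We use the following result of Kant and He [11]. Let a simple plane graph have an outer 4-cycle, at least one inner vertex, triangular inner faces, and no separating triangle. Then a rectangular dual of the graph on its inner vertices can be found in linear time, such that the neighbors of the four outer vertices are exactly the rectangles along the four respective sides.

**Theorem 12.** *In linear time we can test whether a cylindrical graph is proper and, if it is, compute a rectangular dual.*

*Proof.* We split $G$ into pieces that can be drawn directly, collect their edge labels, and compute coordinates once at the end.

*Pinched pieces.* Call a proper graph *pinched* if its outer cycles share a vertex $c$. If one of them is a loop, the graph is just this loop. Otherwise, cut it open at $c$, which creates two copies $c_0,c_1$. Join $s$ to all vertices of the bottom path and $t$ to all vertices of the top path. By (C1) and (C2), the result satisfies the hypotheses of Kant and He, with outer cycle $c_0sc_1t$. Take their dual, add a rectangle of full height for $c$, and identify the left and right sides. So pinched pieces take linear time.

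*Finding minimal separators.* Given a separator $X$, replace it by the neighborhood of the component of $s$ in $G^+-X$. Then do the same for $t$. Every remaining vertex has neighbors in both components, so we have found a minimal separator inside $X$ in linear time.

*Layers.* Let $D_i$ be the set of vertices at distance $i$ from $s$ in $G^+$, and let $t\in D_{k+1}$. For $1\le i\le k$, let $U_i$ be the component of $t$ in the subgraph induced by $\bigcup_{j>i}D_j$. Let $X_i\subseteq D_i$ be its neighborhood. Since $U_k\subseteq\dots\subseteq U_1$, one continued search from $t$ finds all $X_i$.

Each vertex of $X_i$ is joined to $s$ through earlier layers and to $t$ through $U_i$, so $X_i$ is a minimal separator. Since $X_{i+1}\subseteq U_i$, the corresponding cycles are disjoint and ordered from bottom to top. Moreover, every vertex of $X_{i+1}$ has a neighbor in $D_i$, and this neighbor lies in $X_i$. The first cycle is $A$, and the last one meets $B$. Split $G$ along all of them. The pieces have linear total size, and the top piece is pinched.

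*One layer.* Every other piece has disjoint outer cycles, again called $A$ and $B$, and every vertex of $B$ has a neighbor on $A$. Within this piece, take a minimal separator inside the set of vertices that are adjacent to $B$ but not on it. Let $A'$ be its cycle. It contains the lower end of every edge between $A$ and $B$. So the part below $A'$ is pinched. In the part above, every vertex of $A'$ or $B$ has a neighbor on the other cycle.

If Lemma 10 applies to this upper part, we are done. Otherwise, pick non-adjacent vertices $a$ on $A'$ and $b$ on $B$, and split along a minimal separator that avoids both. This separator contains a neighbor of $a$ on $B$ and a neighbor of $b$ on $A'$. So both new parts are pinched. Each layer thus needs at most two splits.

*Coordinates.* By Lemma 9, some dual of $G$ realizes the collected labels. Imagine adding a ring-shaped rectangle $R(r)$ on top of it and gluing the top of the ring to the bottom of the cylinder. Arrange that both ends of the ring's seam avoid all other corners. This gives a toroidal dual.

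We can write down its graph and REL directly. The new vertex $r$ has a red loop, blue edges from all vertices of $B$, and blue edges to all vertices of $A$, with one blue edge of each kind doubled. This REL is realizable by Theorem 3, so we can draw it in linear time as in Theorem 5. The loop is the only red edge at $r$, so $R(r)$ is again a horizontal ring. Deleting it leaves a cylindrical dual of $G$.

*Testing.* Condition (C1) is checked directly. A closed walk of length at most 4 winds around the cylinder at most four times. So (C2) and (C3) can be checked in the 5-fold cyclic cover of $G$, which is a planar graph of linear size.

For (C2), check that this cover is simple, list its triangles in linear time [6], and verify that each bounds a face. For (C3), take each copy $v_0v_1$ of a loop, mark the neighbors of $v_0$ and $v_1$, and scan the edges at these neighbors for a chordless 4-cycle through $v_0v_1$. The loops of $G$ are disjoint and non-contractible, so each vertex is adjacent to at most two other vertices with loops. Hence each edge is scanned $O(1)$ times. ∎

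## 5 Concluding Remarks

Lemma 1 describes all duals of a toroidal REL: they correspond to the pairs of positive circulations. Our coordinates are polynomially bounded integers, but we have not tried to keep them as small as those obtained from the longest-path numberings in [3, 10].

The question from [3] whether every essentially 4-connected toroidal triangulation has a realizable REL is not settled here. Cutting the torus along a cycle and applying Theorem 11 does not suffice. Lemma 9 stretches one part independently of the other, and this freedom is lost when a cylinder is glued to itself.

## References

1. L. Barth, B. Niedermann, I. Rutter, M. Wolf. A topology-shape-metrics framework for ortho-radial graph drawing. *Discrete Comput. Geom.*, 2023. arXiv:2106.05734.
2. T. Biedl, M. Derka. The (3,1)-ordering for 4-connected planar triangulations. *J. Graph Algorithms Appl.* 20(2):347–362, 2016.
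3. T. Biedl, P. Kindermann, J. Klawitter. Rectangular duals on the cylinder and the torus. arXiv:2506.07170, 2025.
4. N. Bonichon, B. Lévêque. A bijection for essentially 4-connected toroidal triangulations. *Electron. J. Combin.* 26(1), 2019.
5. R. L. Brooks, C. A. B. Smith, A. H. Stone, W. T. Tutte. The dissection of rectangles into squares. *Duke Math. J.* 7:312–340, 1940.
6. N. Chiba, T. Nishizeki. Arboricity and subgraph listing algorithms. *SIAM J. Comput.* 14(1):210–223, 1985.
7. G. Di Battista, P. Eades, R. Tamassia, I. G. Tollis. *Graph Drawing*. Prentice Hall, 1999.
8. B. Du Preez. Disconnected cuts in 4-connected planar graphs. arXiv:2312.08355, 2023.
9. M. Hasheminezhad, S. M. Hashemi, B. D. McKay, M. Tahmasbi. Rectangular-radial drawings of cubic plane graphs. *Comput. Geom.* 43(9), 2010.
10. X. He. On finding the rectangular duals of planar triangular graphs. *SIAM J. Comput.* 22(6):1218–1226, 1993.
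11. G. Kant, X. He. Regular edge labeling of 4-connected plane graphs and its applications in graph drawing problems. *Theoret. Comput. Sci.* 172:175–193, 1997.
12. K. Koźmiński, E. Kinnen. Rectangular duals of planar graphs. *Networks* 15(2):145–157, 1985.
13. B. Mohar, P. Rosenstiehl. A flow approach to upward drawings of toroidal maps. *Graph Drawing (GD'94)*, 33–39.
14. B. Mohar, P. Rosenstiehl. Tessellation and visibility representations of maps on the torus. *Discrete Comput. Geom.* 19:249–263, 1998.
15. J. Stillwell. *Classical Topology and Combinatorial Group Theory*. Springer, 1980.
16. J. Stillwell. *Geometry of Surfaces*. Springer, 1992.
17. R. Tarjan. Depth-first search and linear graph algorithms. *SIAM J. Comput.* 1(2):146–160, 1972.
18. P. Ungar. On diagrams representing maps. *J. London Math. Soc.* 28:336–342, 1953.
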